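\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dn}{\partial_{\nn}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gG}{\nabla_\Gamma}
\newcommand{\dG}{\operatorname{div}_\Gamma}
\newcommand{\ps}{p_{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title{Viscosity dominates pressure for $C^0$ finite elements:\\
Navier--Stokes solvers without an inf-sup condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pressure Poisson scheme of Johnston and Liu advances the no-slip
Navier--Stokes equations by one Neumann problem and one heat step. It is run
with $C^0$ finite elements, but its finite element convergence theory has
required $C^1$ velocities. We prove that for Lagrange velocities of any degree
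$k$, and an arbitrary pressure space, the discrete Stokes pressure is strictly
dominated by the discrete viscous term, provided the quasi-uniform mesh begins
at the wall with a fixed number of prism layers. For the unmodified scheme we
deduce (i) unconditional stability, and (ii) errors $O(\tau+h^k)$ for the
velocity gradient and the pressure, in particular with equal-order elements. No
inf-sup condition or stabilization is used. Some hypothesis at the wall is
necessary: on certain quasi-uniform meshes the equal-order bilinear scheme is
unstable for every time step.
\end{abstract}

\section{Introduction}

A solver for incompressible flow becomes much simpler when the pressure is
computed from a Poisson equation and then treated as a known force. There is no
saddle-point system to solve, and one may hope to choose the velocity and
pressure spaces independently. The purpose of this paper is to justify that hope
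for the continuous piecewise polynomial elements used in practice.

Let $\Omega\subset\R^N$, $N=2$ or $3$, be a bounded connected domain with
$C^\infty$ boundary $\Gamma$ and outward unit normal $\nn$. We consider
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\qquad
\nabla\cdot u=0,\qquad u|_\Gamma=0 .
\end{equation}
Write $(\cdot,\cdot)$ and $\ip{\cdot,\cdot}$ for the $L^2$ products on $\Omega$
and $\Gamma$, and $\gG$ for the surface gradient. For a vector field
$w\in H^2\cap H^1_0$ and $q\in H^1$, Green's formula gives
\begin{equation}\label{green}
(\Delta w-\nabla\nabla\cdot w,\nabla q)
=\ip{\nabla\times w,\nn\times\nabla q}=\ip{\dn w,\gG q}.
\end{equation}
The right side contains only first derivatives. Following Johnston and Liu
\cite{JL}, one can therefore take a Lagrange space $X_h\subset H^1_0(\Omega)$ and
a pressure space $Y_h$, and pass from $u^n\in X_h^N$ to $p^n\in Y_h$ and
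$u^{n+1}\in X_h^N$ by solving
\begin{align}
(\nabla p^n,\nabla q)&=(f^n-u^n\cdot\nabla u^n,\nabla q)+\nu\ip{\dn u^n,\gG q},
\label{JL1}\\
\Big(\frac{u^{n+1}-u^n}{\tau},v\Big)+\nu(\nabla u^{n+1},\nabla v)
&=(f^n-u^n\cdot\nabla u^n-\nabla p^n,v)\label{JL2}
\end{align}
for all $q\in Y_h$ and $v\in X_h^N$. Here $\tau$ is the time step, $t_n=n\tau$,
and $f^n$ is the mean of $f$ over $(t_n,t_{n+1})$. Pressures have mean zero
throughout. The wall term in \eqref{JL1} goes back to \cite{OID,KIO}.

Liu, Liu and Pego \cite{LLP05} discovered why an explicit pressure can be
stable. They proved that the \emph{Stokes pressure} $\pi$, defined by
$(\nabla\pi,\nabla q)=\ip{\dn u,\gG q}$ for all $q\in H^1$, obeys
\begin{equation}\label{LLP}
\|\nabla\pi\|^2\le\beta\|\Delta u\|^2+C\|\nabla u\|^2,
\qquad u\in H^2\cap H^1_0,
\end{equation}
for any $\beta>\frac23$, later improved to $\beta>\frac12$ \cite{LLP07}. From
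this they obtained stability and error estimates without an inf-sup condition,
for velocity spaces contained in $H^2$ \cite{LLP05,LLP09}. For $C^0$ elements
\eqref{LLP} has no meaning. Nor does it transfer by approximation, since at the
mesh scale the error in the wall vorticity is as large as the quantity to be
estimated.

To state our result, let $A_h$ be the discrete Laplacian,
$(A_hu,v)=(\nabla u,\nabla v)$ for $u,v\in X_h$, and define the \emph{discrete
Stokes pressure} $\ps(u)\in Y_h$ by
\begin{equation}\label{ps}
(\nabla\ps(u),\nabla q)=\ip{\dn u,\gG q}\qquad\text{for all }q\in Y_h .
\end{equation}
Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ near $\Gamma$ and supported in a
tubular neighborhood, and put
\[
M=\chi\,(I-\nn\nn^t),\qquad W=M^2+\tfrac1{50}I,\qquad \|v\|_W^2=(Wv,v).
\]
This norm is equivalent to the $L^2$ norm and is used only in the analysis. Our
meshes are quasi-uniform, with size $h$ and regularity constant $c_0$. A mesh has
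$L$ \emph{wall layers} if its first $L$ layers of cells are obtained by extruding
a mesh of $\Gamma$ along the normals, consecutive thicknesses differing by a
factor of at most $9$. The rest of the mesh is unstructured.
Section~\ref{S.not} gives the details.

\begin{theorem}\label{T.main}
Given $\Omega$, the degree $k\ge1$ of $X_h$, and $c_0$, there exist $L$, $h_0$
and $C$ with the following property. Let $h\le h_0$, let $Y_h$ be any
finite-dimensional space of Lipschitz functions, and assume one of the following:
\begin{itemize}
\item[(A)] the velocity mesh has $L$ wall layers;
\item[(B)] $Lh\,\|\gG q\|_{L^2(\Gamma)}^2\le\|\nabla q\|^2$ for all $q\in Y_h$.
\end{itemize}
Then for all $u\in X_h^N$,
\begin{equation}\label{main}
\|\nabla\ps(u)\|_W^2\le\tfrac{24}{25}\,\|A_hu\|_W^2+C\|\nabla u\|^2 .
\end{equation}
\end{theorem}

The principal case is (A), where nothing is asked of the pressure space. It
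covers equal-order elements, and pressures much richer than the velocities. The
number $L$ does not grow under refinement, so the structured zone has thickness
$O(h)$. Case (B) is an easier complement for meshes without layers. It holds when
the \emph{traces} of the pressures belong to a Lagrange space on a boundary mesh
coarser than $h$ by a large fixed factor, whatever $Y_h$ is in the interior.

From Theorem~\ref{T.main} we deduce that \eqref{JL1}--\eqref{JL2} is stable in
the same strong norms as in the $C^1$ theory (Theorem~\ref{T.stab}). We also
show that the error is $O(\tau+h^k)$ for as long as the exact solution is smooth
(Theorem~\ref{T.err}). Neither result needs a relation between $\tau$ and $h$.
On the other hand, the $C^1$ theory does \emph{not} extend to all $C^0$ meshes.
If (A) and (B) are dropped, even equal-order bilinear elements can be unstable
for every $\tau$ (Theorem~\ref{T.bad}).

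The $C^0$ problem has remained open while the analysis in time has advanced.
Computations with $C^0$ elements are reported in \cite{JL,LLP10,Li}, and Li
\cite{Li} gives a normal-mode analysis of a model problem on a uniform mesh for a
variant with divergence damping. Huang and Shen \cite{HS} use \eqref{LLP} to
analyze consistent splitting schemes \cite{GS} of orders two to four, continuous
in space, and name $C^0$ elements as an unresolved case. Pacheco \cite{Pa} notes
the absence of convergence results for these elements, and proves an energy bound
for a scheme modified by a scalar auxiliary variable. We know of no earlier
convergence proof for \eqref{JL1}--\eqref{JL2} with $C^0$ velocities.

Two ideas in our proof come from \cite{LLP05}: only the tangential velocity
generates Stokes pressure, and a thin tube may be compared with a product
manifold. The main new ingredient is an inequality for piecewise polynomials
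whose constant is independent of the degree (Lemma~\ref{L.1d}). It bounds the
squared $H^{1/2}$ seminorm of the wall flux by about $\sqrt2\,\|A_hu\|^2$, which
is too large by itself. However, only the tangential part of the pressure
gradient acts back on the tangential velocity. For every Galerkin space this
gains a factor $3\sqrt3/8$, and $3\sqrt6/8<1$. The weight $W$ is designed to
exploit this gain.

We keep the first-order time differences of \cite{LLP05} and a smooth boundary;
at corners \eqref{LLP} itself can fail for all $\beta<1$ \cite{CP}. We do not
compute $L$, and our constants depend on the aspect ratio of the cells.

Section~\ref{S.flux} contains the flux estimate, and Section~\ref{S.press} the
proof of Theorem~\ref{T.main}. Stability and convergence are treated in
Sections~\ref{S.stab} and~\ref{S.err}, and the unstable meshes in
Section~\ref{S.bad}.

\section{Discrete flux estimates in tubes}\label{S.flux}

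\subsection{Notation}\label{S.not}

We write $\|\cdot\|_D$ for the norm of $L^2(D)$, omitting $D=\Omega$, and
$\|\cdot\|_j$ for that of $H^j(\Omega)$. Let $a(u,v)=(\nabla u,\nabla v)$. On
$\Gamma$ let $\Lambda=(-\Delta_\Gamma)^{1/2}$ and
$|g|_{1/2}^2=\ip{\Lambda g,g}$. These notations apply to vectors through their
Cartesian components.

Near $\Gamma$ we use coordinates $x=y-r\nn(y)$, with $y\in\Gamma$ and $r$ the
distance to $\Gamma$. We extend $\nn$ constantly along normals, and put
$v_\parallel=(I-\nn\nn^t)v$ and $\Omega_s=\{r<s\}$. Let $\chi_s(r)$ be a cutoff
with values in $[0,1]$, equal to $1$ for $r\le s/2$ and to $0$ for $r\ge s$, with
$|\chi_s^{(j)}|\le Cs^{-j}$.

A mesh is a conforming partition of $\overline\Omega$ into cells $K=F_K(\hat K)$,
where $\hat K$ is a reference simplex or product of simplices. The space $X_h$
consists of the continuous functions vanishing on $\Gamma$ whose pullbacks have
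degree at most $k$ on each factor of $\hat K$. With $I_h$ the nodal interpolant,
we assume
\begin{gather}
h^{-1}|DF_K|+h|DF_K^{-1}|+h^{-1}|D^2F_K|\le c_0,\label{mesh1}\\
\sum_{i=0}^2h^i\|D^i(v-I_hv)\|_{L^\rho(K)}\le c_0h^j\|v\|_{W^{j,\rho}(K)},
\quad 2\le j\le k+1,\ \ \rho=2,\infty.\label{mesh2}
\end{gather}
The usual inverse and scaled trace inequalities follow. In particular
$h\|A_hu\|\le C\|\nabla u\|$.

The mesh has $L$ wall layers if $\Omega_{r_L}$ is the union of cells
$E\times[r_{i-1},r_i]$, $1\le i\le L$, parametrized as products in the
coordinates $(y,r)$. Here $E$ runs through a mesh of $\Gamma$, $r_0=0$, and the
thicknesses $h_i=r_i-r_{i-1}$ satisfy
\begin{equation}\label{ratio}
1/9\le h_{i+1}/h_i\le9 .
\end{equation}
By \eqref{mesh1}, $r_L$ is comparable to $Lh$. We denote by
$S_h\subset H^1(\Gamma)$ the Lagrange space on the mesh of $\Gamma$. Such meshes
exist for small $h$, with $c_0$ independent of $L$: take an exact curved
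triangulation of $\Omega$ \cite{Le,Be}, push it inward by
$x\mapsto x-Lh\chi\nn$, and fill the gap with $L$ layers of thickness $h$.

Let $\Pi$ and $R_h$ be the $L^2$ and Ritz projections onto $X_h$. As in
\cite{HR}, we associate with $u\in X_h$ the function $\tilde u\in H^2\cap H^1_0$
solving $-\Delta\tilde u=A_hu$. Then $u=R_h\tilde u$, and the standard error
estimates give
\begin{equation}\label{lift}
\|\tilde u\|_2+h^{-2}\|u-\tilde u\|+h^{-1}\|\nabla(u-\tilde u)\|
+h^{-1/2}\|\nabla(u-\tilde u)\|_\Gamma\le C\|A_hu\|.
\end{equation}
Together with the inverse, Sobolev and trace inequalities, this yields
\begin{equation}\label{lift2}
\|\tilde u\|_1\le C\|\nabla u\|,\quad
\|\nabla u\|_{L^6}\le C\|A_hu\|,\quad
\|\dn u\|_\Gamma^2\le C\|\nabla u\|\,\|A_hu\| .
\end{equation}

We need the following form of superapproximation (cf.\ \cite{NS}).

\begin{lemma}\label{L.mult}
Let $u,v\in X_h$, let $\omega$ be smooth, and put $\omega_1=\sup|\nabla\omega|$,
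$\omega_2=\omega_1+\sup|D^2\omega|$. Then
\begin{gather}
h^{-1}\|I_h(\omega v)-\omega v\|_K+\|\nabla I_h(\omega v)-\omega\nabla v\|_K
\le C\sup_K|\nabla\omega|\;\|v\|_K,\label{mult1}\\
|a(I_h(\omega u),v)-a(u,I_h(\omega v))|
\le C(\omega_1\|\nabla u\|+\omega_2\|u\|)\|v\| .\label{mult2}
\end{gather}
In \eqref{mult2} the norms of $u$ are needed only on cells where
$\omega\not\equiv0$.
\end{lemma}

\pf Let $c$ be a value of $\omega$ on $K$. Since
$I_h(\omega v)=cv+I_h((\omega-c)v)$, inverse inequalities give \eqref{mult1}.
With $\bar u$ the mean of $u$ on $K$,
\[
(I_h-1)(\omega u)=(I_h-1)\big(\omega(u-\bar u)\big)+\bar u\,(I_h-1)(\omega-c).
\]
By \eqref{mult1} and \eqref{mesh2}, the gradient of this function has norm at
most $Ch(\omega_1\|\nabla u\|_K+\omega_2\|u\|_K)$. Use
$h\|\nabla v\|\le C\|v\|$, and integrate $(u\nabla\omega,\nabla v)$ by parts.
This shows that $a(I_h(\omega u),v)$ differs from $(\omega\nabla u,\nabla v)$ by
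at most the right side of \eqref{mult2}. By \eqref{mult1}, so does
$a(u,I_h(\omega v))$. $\square$

\medskip
Define $A_W$ on $X_h^N$ by $(A_Wu,v)=\sum_i(W\partial_iu,\partial_iv)$. Then
\begin{equation}\label{comm}
\|A_hI_h(Mu)\|\le\|MA_hu\|+C\|\nabla u\|,\qquad
\|A_Wu-WA_hu\|\le C\|\nabla u\| .
\end{equation}
Indeed, for $\omega=M$ or $W$, \eqref{mult1} gives
\[
a(u,I_h(\omega v))=(A_hu,I_h(\omega v))=(\omega A_hu,v)+O(\|\nabla u\|\|v\|).
\]
The first bound now follows from \eqref{mult2}. The second follows from
\eqref{mult1}, which also gives $\|(1-\Pi)WA_hu\|\le Ch\|A_hu\|$.

\subsection{Statement of the estimate}

On a mesh with wall layers, $\dn u$ belongs to $S_h$ for every $u\in X_h$. Its
$H^{1/2}$ seminorm is controlled with a universal leading constant.

\begin{theorem}\label{T.flux}
For every $\eps>0$ there exist $L$, $h_0$ and $C$ such that, on meshes with $L$
wall layers and $h\le h_0$,
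\[
|\dn u|_{1/2}\le(2^{1/4}+\eps)\|A_hu\|+C\|\nabla u\|\qquad\text{for all }u\in X_h.
\]
\end{theorem}

We prove this first in one dimension, then on a cylinder, and finally in
$\Omega$.

\subsection{An inequality for piecewise polynomials}

\begin{lemma}\label{L.1d}
Let $0=r_0<\dots<r_m=R$ satisfy \eqref{ratio}, and let $V$ be the space of
continuous piecewise polynomials of degree $k$ vanishing at $0$ and $R$. Suppose
$u\in V$ and $g\in L^2(0,R)$ satisfy $\int u'\varphi'=\int g\varphi$ for all
$\varphi\in V$. Then, with norms in $L^2(0,R)$,
\[
\zeta\,u'(0)^2\le2\big(\|g\|^2+\zeta^2\|u'\|^2\big)\qquad\text{for all }\zeta>0.
\]
\end{lemma}

\pf By scaling we may take $\zeta=1$. Put $b=h_1$, and let $a_i$ be the mean of
$u'$ on the $i$th cell. Let $P_j$ be the Legendre polynomials on $[0,b]$, with
$P_j(0)=1$ and $\int_0^bP_j^2=b/(2j+1)$. Set
\[
f_j=\tfrac12\int_0^bgP_j,\qquad S_j=f_{j-1}+f_j .
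\]
For $1\le j<k$ the function $\frac12(P_{j-1}-P_{j+1})$, extended by zero, lies in
$V$ and has derivative $(2j+1)P_j/b$. Testing with it shows that the $j$th
Legendre coefficient of $u'$ on $[0,b]$ is $S_j-S_{j+1}$. Therefore
\begin{equation}\label{u0}
u'(0)=a_1+S_1-S_k .
\end{equation}
Testing with the hat function $\varphi_i$ at $r_i$ gives
$a_i-a_{i+1}=m_i^-+m_i^+$, where $m_i^-$ and $m_i^+$ are the integrals of
$g\varphi_i$ over the cells to the left and right of $r_i$. Note that
$m_1^-=f_0-f_1$. By Bessel's inequality and $S_j^2\le2f_{j-1}^2+2f_j^2$ for
$j\ge2$,
\[
b\int_0^bg^2\ge4\sum_{j=0}^k(2j+1)f_j^2\ge2(m_1^-)^2+2\sum_{j=1}^kjS_j^2 .
\]
On the $i$th cell, $i\ge2$, the first two terms of Bessel's inequality give
$h_i\int g^2\ge2(m_{i-1}^+)^2+2(m_i^-)^2$, where $m_m^-=0$. Hence
$\|g\|^2+\|u'\|^2\ge Q_1+Q_2$, with
\[
Q_1=\sum_{i<m}\frac{2(a_i-a_{i+1})^2}{h_i+h_{i+1}}+\sum_{i\le m}h_ia_i^2,\qquad
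Q_2=\frac2b\sum_{j\le k}jS_j^2+b\sum_{j<k}\frac{(S_j-S_{j+1})^2}{2j+1}.
\]

Let $\Phi(t)=t|t|$, so that $|\Phi(x)-\Phi(y)|\le|x-y|(|x|+|y|)$. By the
Cauchy--Schwarz and arithmetic-geometric mean inequalities,
\[
\frac{2(a_i-a_{i+1})^2}{h_i+h_{i+1}}+\frac{h_ia_i^2+h_{i+1}a_{i+1}^2}2
\ge\frac{2\sqrt{h_ih_{i+1}}}{h_i+h_{i+1}}\,|\Phi(a_i)-\Phi(a_{i+1})| .
\]
The last fraction is at least $3/5$ by \eqref{ratio}. Since $\sum h_ia_i=0$, some
$i$ has $a_ia_1\le0$. Summing, we obtain
\begin{equation}\label{Q1}
Q_1\ge\Big(\frac35+\frac b2\Big)a_1^2 .
\end{equation}
Similarly,
\[
\frac{b(S_j-S_{j+1})^2}{2j+1}+\frac{2j+1}{2b}(S_j^2+S_{j+1}^2)
\ge|\Phi(S_j)-\Phi(S_{j+1})| .
\]
For $k\ge2$ we sum over $1\le j<k$ and find
\[
Q_2\ge|\Phi(S_1)-\Phi(S_k)|+\frac{S_1^2+5S_k^2}{2b}.
\]
If $S_1S_k\le0$, the right side equals
$(1+\frac1{2b})S_1^2+(1+\frac5{2b})S_k^2$. Otherwise it is at least
$(1+\frac1{2b})(S_1-S_k)^2$. In both cases, and trivially for $k=1$,
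\begin{equation}\label{Q2}
(S_1-S_k)^2\le\Big(\frac{2b}{2b+1}+\frac{2b}{2b+5}\Big)Q_2 .
\end{equation}
Now \eqref{u0}--\eqref{Q2} and the Cauchy--Schwarz inequality prove the lemma,
because
\[
\frac{10}{5b+6}+\frac{2b}{2b+1}+\frac{2b}{2b+5}
=2-\frac{20b^2+2b+10}{(2b+1)(2b+5)(5b+6)}<2.\qquad\square
\]

\subsection{Finite element functions on $\Gamma\times(0,R)$}

Give $\G=\Gamma\times(0,R)$ the product metric, with Dirichlet form $a_\G$ and
Laplacian $\Delta_\G$. Let $V$ be as in Lemma~\ref{L.1d}.

\begin{lemma}\label{L.cyl}
If $w\in S_h\otimes V$ and $a_\G(w,v)=(F,v)_\G$ for all $v\in S_h\otimes V$, then
\[
|\partial_rw(\cdot,0)|_{1/2}^2\le\sqrt2\,\|F\|_\G^2 .
\]
The same bound holds for $w\in H^2\cap H^1_0(\G)$ and $F=-\Delta_\G w$.
\end{lemma}

\pf Let $\psi_l$ be an $L^2(\Gamma)$-orthonormal basis of $S_h$ with
$\ip{\gG\psi_l,\gG\psi_j}=\xi_l^2\delta_{lj}$, $\xi_l\ge0$. Write
$w=\sum w_l(r)\psi_l$ and $F_l=\ip{F,\psi_l}$. Then $w_l$ satisfies the
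hypothesis of Lemma~\ref{L.1d} with $g=F_l-\xi_l^2w_l$. Since
$\int gw_l=\|w_l'\|^2$, that lemma with $\zeta=\sqrt2\,\xi_l$ gives
\[
\|F_l\|^2\ge\|g\|^2+2\xi_l^2\|w_l'\|^2\ge\xi_l\,w_l'(0)^2/\sqrt2 .
\]
The square of $|\cdot|_{1/2}$ is the least Dirichlet energy of an extension to
$\Gamma\times(0,\infty)$. Choosing the extension
$\sum w_l'(0)e^{-\xi_lr}\psi_l$, we get
$|\partial_rw(\cdot,0)|_{1/2}^2\le\sum\xi_lw_l'(0)^2$, as required. For the last
assertion, use the eigenfunctions of $\Delta_\Gamma$, and replace
Lemma~\ref{L.1d} by $w_l'(0)^2\le2\|w_l'\|\|w_l''\|$. The latter holds because
$w_l'$ has a zero. $\square$

\subsection{Proof of Theorem~\ref{T.flux}}

Let $s$ be small and $L$ large, and take $h$ so small that $r_1\le r_L/2$ and
$r_L\le s/2$. In this proof $C$ is independent of $s$ and $L$. Continue the grid
$r_0,\dots,r_L$ with constant step $h_L$ up to a point $R\in[1,2]$. The standard
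error estimates and Lemma~\ref{L.mult} hold for $S_h\otimes V$ on $\G$, with
uniform constants.

Identify $\Omega_s$ with $\Gamma\times(0,s)$. The two metrics differ by $O(r)$,
and so do the second-order coefficients of $\Delta$ and $\Delta_\G$. Put
$U=\chi_s\tilde u$. By \eqref{lift} and \eqref{lift2}, for a suitable constant
$C_s$,
\begin{equation}\label{DU}
\|\Delta_\G U\|_\G\le(1+Cs)B,\qquad B:=\|A_hu\|+C_s\|\nabla u\| .
\end{equation}
Let $w\in S_h\otimes V$ be the Ritz projection of $U$ on $\G$.
Lemma~\ref{L.cyl} gives
\begin{equation}\label{wflux}
|\partial_rw(\cdot,0)|_{1/2}\le2^{1/4}(1+Cs)B .
\end{equation}

On $\Omega_{r_L}$ the two meshes coincide and $U=\tilde u$. Thus
$\delta:=u-w=(U-w)-(\tilde u-u)$ is a finite element function there, and
\[
\|\delta\|_{\Omega_{r_L}}+h\|\nabla\delta\|_{\Omega_{r_L}}\le Ch^2B .
\]
Any $v\in S_h\otimes V$ supported in $\{r\le r_L\}$ also lies in $X_h$. For such
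$v$, Galerkin orthogonality in both spaces gives
\[
|a_\G(\delta,v)|=|(a-a_\G)(\tilde u-u,v)|\le Cs\,hB\,\|\nabla v\|\le CsB\|v\|_\G .
\]
Let $z=I_h(\chi_{r_L}\delta)\in S_h\otimes V$. By \eqref{mult2}, for
\emph{every} $v\in S_h\otimes V$,
\begin{align*}
|a_\G(z,v)|&\le|a_\G(\delta,I_h(\chi_{r_L}v))|
+C\Big(\frac h{r_L}+\frac{h^2}{r_L^2}\Big)B\|v\|_\G\\
&\le C(s+L^{-1})B\|v\|_\G .
\end{align*}
Since $z=\delta$ on the first layer, Lemma~\ref{L.cyl} yields
$|\partial_r\delta(\cdot,0)|_{1/2}\le C(s+L^{-1})B$. Add this to \eqref{wflux},
and choose $s$, then $L$, then $h_0$. $\square$

\section{Analysis of the discrete Stokes pressure}\label{S.press}

\subsection{The tangential part of a Galerkin pressure gradient}

\begin{lemma}\label{L.tan}
Let $g\in H^{1/2}(\Gamma)^N$, and let $\pi\in Y_h$ satisfy
$(\nabla\pi,\nabla q)=\ip{g,\gG q}$ for all $q\in Y_h$. Then, with $C$ independent
of $Y_h$,
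\[
\|\nabla\pi\|_W^2\le0.673\,|g|_{1/2}^2+C\|g\|_\Gamma^2 .
\]
\end{lemma}

\pf Let $\theta=1/\sqrt3$ and $Z=\chi_s(r)e^{-\theta r\Lambda}g$ on
$\G=\Gamma\times(0,1)$, with $s$ small. Expanding in eigenfunctions of $\Lambda$,
we find $\|Z\|_\G\le\|g\|_\Gamma$ and
\[
\|\partial_rZ\|_\G\le(\theta/2)^{1/2}|g|_{1/2}+C_s\|g\|_\Gamma,\qquad
\|\gG Z\|_\G\le(2\theta)^{-1/2}|g|_{1/2}.
\]
Let $D_i$ be the Cartesian components of $\gG$. The commutators $[D_i,D_j]$ have
first order, so two integrations by parts on $\Gamma$ replace
$\int D_iZ_i\,D_jZ_j$ by $\int D_jZ_i\,D_iZ_j$, up to lower-order terms. Hence
\[
\|\dG Z_\parallel\|_\G^2\le\|\gG Z\|_\G^2+C\|Z\|_\G\big(\|Z\|_\G+\|\gG Z\|_\G\big).
\]
For smooth $q$, and by approximation for Lipschitz $q$, integrating
$\partial_r\ip{Z,\gG q}$ in $r$ gives
\[
\ip{g,\gG q}=-(\partial_rZ,\gG q)_\G+(\dG Z_\parallel,\partial_rq)_\G .
\]
In $\Omega_s$ we have $\partial_rq=-\nn\cdot\nabla q$ and
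$\gG q=(I+O(s))(\nabla q)_\parallel$. So the right side equals $(F,\nabla q)$ for
a field $F$ supported in $\Omega_s$ with
\[
\|F_\parallel\|\le(1+Cs)\|\partial_rZ\|_\G,\qquad
\|\nn\cdot F\|\le(1+Cs)\|\dG Z_\parallel\|_\G .
\]
Note that $\theta/2+1/(2\theta)=4(\theta/2)$. Given $\eps>0$, we can therefore
fix $s$ so that
\[
\|F_\parallel\|\le\gamma,\qquad\|F\|\le2\gamma,\qquad\text{where}\quad
\gamma^2=\Big(\frac1{2\sqrt3}+\eps\Big)|g|_{1/2}^2+C_\eps\|g\|_\Gamma^2 .
\]
Now $\nabla\pi$ is the orthogonal projection of $F$ onto $\nabla Y_h$. Thus
$\|\nabla\pi\|\le\|F\|$ and $\|2\nabla\pi-F\|=\|F\|$, and the latter implies
\[
\|M\nabla\pi\|\le\tfrac12\big(\|MF\|+\|F\|\big)\le\tfrac32\gamma .
\]
So $\|\nabla\pi\|_W^2\le(\frac94+\frac4{50})\gamma^2$. Finally,
$(\frac94+\frac4{50})/(2\sqrt3)=0.6726\ldots$ $\square$

\subsection{Proof of Theorem~\ref{T.main}}

Let $\eps>0$. Assume (A), and put $g=(\dn u)_\parallel$ and $u^*=I_h(Mu)$. For
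small $h$, the matrix $M$ equals $I-\nn\nn^t$ on the first layer and does not
depend on $r$ there. Hence $\dn u^*$ is the nodal interpolant of $g$ on $\Gamma$.
The argument for \eqref{mult1}, applied on $\Gamma$, gives
$\|\dn u^*-g\|_{H^1(\Gamma)}\le C\|\dn u\|_\Gamma$. Apply Theorem~\ref{T.flux} to
the components of $u^*$, and use \eqref{comm} and \eqref{lift2}. We obtain
\begin{equation}\label{gest}
|g|_{1/2}\le2^{1/4}\|MA_hu\|+C\eps\|A_hu\|+C_\eps\|\nabla u\| .
\end{equation}
By \eqref{lift2} again,
$\|g\|_\Gamma\le\eps\|A_hu\|+C_\eps\|\nabla u\|$. Since
$\ip{\dn u,\gG q}=\ip{g,\gG q}$, Lemma~\ref{L.tan} gives
\[
\|\nabla\ps(u)\|_W^2\le(0.673\sqrt2+C\eps)\|A_hu\|_W^2+C_\eps\|\nabla u\|^2 .
\]
As $0.673\sqrt2<0.952$, this proves \eqref{main} for small $\eps$.

Under (B), take instead $g=(\dn\tilde u)_\parallel=\dn(M\tilde u)$. The last
assertion of Lemma~\ref{L.cyl}, applied to $\chi_sM\tilde u$ as in \eqref{DU},
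gives \eqref{gest} for small $s$. The bound on $\|g\|_\Gamma$ is unchanged. By
\eqref{lift} and (B),
\[
|\ip{\dn(u-\tilde u),\gG q}|\le CL^{-1/2}\|A_hu\|\,\|\nabla q\|,\qquad q\in Y_h .
\]
So $\nabla\ps(u)$ differs from the gradient $\nabla\pi$ of Lemma~\ref{L.tan} by at
most $CL^{-1/2}\|A_hu\|$ in norm. For large $L$ we conclude as before. $\square$

\section{Unconditional stability with pressure explicit}\label{S.stab}

Rescaling time and velocity, we take $\nu=1$ from now on; constants in the
original variables depend on $\nu$. Let $Q_h$ be the orthogonal projection of
$L^2(\Omega)^N$ onto $\nabla Y_h$. Equation \eqref{JL1} says that
$\nabla p^n=Q_h(f^n-u^n\cdot\nabla u^n)+\nabla\ps(u^n)$. The scheme is therefore
\begin{equation}\label{lin}
\frac{u^{n+1}-u^n}\tau+A_hu^{n+1}+\Pi\nabla\ps(u^n)=\Pi G^n,
\end{equation}
with $G^n=(I-Q_h)(f^n-u^n\cdot\nabla u^n)$.

Consider \eqref{lin} for arbitrary $G^n\in L^2$, under the hypotheses of
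Theorem~\ref{T.main}. We follow the energy argument of \cite{LLP05}, but test
with $2A_Wu^{n+1}$. By \eqref{comm} and Young's inequality,
\begin{multline*}
\frac1\tau\Big(\|\nabla u^{n+1}\|_W^2-\|\nabla u^n\|_W^2
+\|\nabla(u^{n+1}-u^n)\|_W^2\Big)+2\|A_hu^{n+1}\|_W^2\\
\le1.01\Big(\|A_hu^{n+1}\|_W^2+\|\nabla\ps(u^n)\|_W^2\Big)
+C\big(\|\nabla u^{n+1}\|^2+\|G^n\|^2\big).
\end{multline*}
Use $\|\nabla u^{n+1}\|^2\le2\|\nabla u^n\|^2+2\|\nabla(u^{n+1}-u^n)\|^2$. The
last term is absorbed on the left if $\tau\le\tau_0$, where $\tau_0$ is
independent of $h$. Put
\[
E(u)=\|\nabla u\|_W^2+0.99\,\tau\|A_hu\|_W^2 .
\]
Since $1.01\cdot\frac{24}{25}<0.97$, Theorem~\ref{T.main} gives, for
$\tau\le\tau_0$,
\begin{equation}\label{energy}
E(u^{n+1})+0.02\,\tau\|A_hu^n\|_W^2\le E(u^n)+C\tau\big(E(u^n)+\|G^n\|^2\big).
\end{equation}
For the linear Stokes equations this already proves stability on every finite
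time interval. For the convection term, \eqref{lift2} gives
\begin{equation}\label{nl}
\|u\cdot\nabla u\|^2\le\|u\|_{L^6}^2\|\nabla u\|_{L^3}^2
\le C\|\nabla u\|^3\|A_hu\|\le\eps\|A_hu\|^2+C_\eps\|\nabla u\|^6 .
\end{equation}

\begin{theorem}\label{T.stab}
Assume the hypotheses of Theorem~\ref{T.main}. Let $f\in L^2(0,T;L^2)$,
$u^0\in X_h^N$, and
\[
\|\nabla u^0\|^2+\tau\|A_hu^0\|^2+\int_0^T\|f\|^2\le M_0 .
\]
There exist $T^*\in(0,T]$ and $C^*$, depending only on $\Omega$, $\nu$, $k$,
$c_0$, $T$ and $M_0$, such that whenever $n\tau\le T^*$ the solution of
\eqref{JL1}--\eqref{JL2} satisfies
\[
\max_{j\le n}\|\nabla u^j\|^2+\tau\sum_{j\le n}\|A_hu^j\|^2
+\tau\sum_{j<n}\Big(\|\nabla p^j\|^2+\Big\|\frac{u^{j+1}-u^j}\tau\Big\|^2\Big)
\le C^* .
\]
\end{theorem}

\pf We require $T^*\le\tau_0$, so that \eqref{energy} applies whenever $n\ge1$.
Insert \eqref{nl} and sum. With $E_j=E(u^j)$,
\[
E_n+0.01\,\tau\sum_{j<n}\|A_hu^j\|_W^2\le CM_0+C\tau\sum_{j<n}(E_j+E_j^3).
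\]
Let $K=CM_0+1$, and choose $T^*$ with $CT^*(2K+8K^3)\le K$. By induction the
right side is at most $2K$. This bounds the first two terms in the theorem. The
others are then bounded by \eqref{main}, \eqref{nl} and \eqref{lin}. $\square$

\section{Error estimates without inf-sup conditions}\label{S.err}

In this section the hypotheses of Theorem~\ref{T.main} hold. In addition, $Y_h$
is a Lagrange space of degree at least $k$, on the velocity mesh or on any other
mesh satisfying \eqref{mesh1}--\eqref{mesh2}, possibly with a different constant.

\begin{theorem}\label{T.err}
Let $(u,p)$ solve \eqref{NS} on $[0,T]$, with
\[
u\in C^1([0,T];W^{k+1,\infty})\cap C^2([0,T];L^2),\qquad
p\in C^1([0,T];H^{k+1}),
\]
and start \eqref{JL1}--\eqref{JL2} from $u^0=R_hu(0)$. There exist $\delta_0>0$
and $C$, independent of $\tau$ and $h$, such that for $\tau+h\le\delta_0$,
\[
\max_{t_n\le T}\|\nabla(u^n-u(t_n))\|
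+\Big(\tau\sum_{t_{n+1}\le T}\|p^n-p(t_n)\|^2\Big)^{1/2}\le C(\tau+h^k).
\]
\end{theorem}

A direct use of \eqref{energy} would lose a power $h^{1/2}$ in the wall term. We
recover it by duality for a stationary problem.

\subsection{The Ritz projection at the boundary}

Flux estimates of the next kind are studied in \cite{HMW,PW}. We include a
weighted-norm proof suited to our curved cells.

\begin{lemma}\label{L.ritz}
If $u\in W^{k+1,\infty}\cap H^1_0$, then
$\|\nabla(u-R_hu)\|_\Gamma\le Ch^k\|u\|_{W^{k+1,\infty}}$.
\end{lemma}

\pf Normalize $\|u\|_{W^{k+1,\infty}}=1$, and write $\rho=u-R_hu=\eta+\vartheta$
with $\eta=u-I_hu$. Let $\omega=d+\sigma h$, where
$d\in C^\infty(\overline\Omega)$ is comparable to the distance to $\Gamma$ and
$1\le\sigma\le1/h$. On each cell $\max\omega\le C\min\omega$. By \eqref{mesh2},
\[
\|\omega^{-1}\nabla\eta\|+\|\omega^{-2}\eta\|\le Ch^{k-1/2}.
\]
From $a(\rho,I_h(\omega^{-2}\vartheta))=0$ and \eqref{mult1} we get
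\[
\|\omega^{-1}\nabla\rho\|\le\|\omega^{-1}\nabla\eta\|+C\|\omega^{-2}\vartheta\|
\le Ch^{k-1/2}+C\|\omega^{-2}\rho\| .
\]
Let $z\in H^2\cap H^1_0$ solve $-\Delta z=\omega^{-4}\rho$. Hardy's inequality,
and elliptic regularity applied to $\omega z$, give
$\|z\|_1+\|\omega D^2z\|\le C\|\omega^{-3}\rho\|$. Hence
\[
\|\omega^{-2}\rho\|^2=a(\rho,z-I_hz)
\le Ch\|\omega^{-1}\nabla\rho\|\|\omega^{-3}\rho\|
\le\frac C\sigma\|\omega^{-1}\nabla\rho\|\|\omega^{-2}\rho\| .
\]
The constants do not depend on $\sigma$. Fixing $\sigma$ large, we obtain
$\|\omega^{-1}\nabla\vartheta\|\le Ch^{k-1/2}$. So $\nabla\vartheta$ has norm
$O(h^{k+1/2})$ on the union of the boundary cells, and
$\|\nabla\vartheta\|_\Gamma\le Ch^k$ by the inverse trace inequality. Also
$|\nabla\eta|\le Ch^k$. For $h>1/\sigma$ the lemma is immediate. $\square$

\subsection{A stationary projection}

Given $(u,p)$ with $u|_\Gamma=0$, define $(\hat u,\hat p)\in X_h^N\times Y_h$ by
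requiring that $e=\hat u-u$ and $\pi=\hat p-p$ satisfy
\begin{equation}\label{proj}
\lambda(e,v)+a(e,v)+(\nabla\pi,v)=0,\qquad
(\nabla\pi,\nabla q)=\ip{\dn e,\gG q}
\end{equation}
for all $v\in X_h^N$ and $q\in Y_h$.

\begin{lemma}\label{L.proj}
For a fixed large $\lambda$, problem \eqref{proj} has a unique solution. If
$\|u\|_{W^{k+1,\infty}}+\|p\|_{k+1}\le1$, then
\[
\|A_h(\hat u-R_hu)\|+\|\nabla\pi\|\le Ch^{k-1/2},\qquad \|e\|_1+\|\pi\|\le Ch^k .
\]
\end{lemma}

\pf Put $\theta=\hat u-R_hu$ and $\rho=u-R_hu$, and define $\bar p\in Y_h$ by
$\nabla\bar p=Q_h\nabla p$. Then \eqref{proj} is equivalent to
$\hat p=\bar p+\ps(\theta)-\ps(\rho)$ together with
\[
\lambda\theta+A_h\theta+\Pi\nabla\ps(\theta)=\Pi G,\qquad
G=\lambda\rho+\nabla(p-\bar p)+\nabla\ps(\rho).
\]
Testing with $A_W\theta$ and using \eqref{main} and \eqref{comm}, we get
\[
\lambda\|\nabla\theta\|_W^2+c\|A_h\theta\|^2\le C\|\nabla\theta\|^2+C\|G\|^2
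\]
with $c>0$. For large $\lambda$ this gives unique solvability and
$\|A_h\theta\|\le C\|G\|$. Lemma~\ref{L.ritz} and the inverse inequality
$\|\gG q\|_\Gamma\le Ch^{-1/2}\|\nabla q\|$ on $Y_h$ give
$\|\nabla\ps(\rho)\|\le Ch^{k-1/2}$. Thus $\|G\|\le Ch^{k-1/2}$, and the first
estimate follows.

Let $w=\tilde\theta$. By \eqref{lift} and Lemma~\ref{L.ritz},
\begin{equation}\label{we}
\|w\|_2\le Ch^{k-1/2},\qquad\|w-e\|_1+\|\dn(w-e)\|_\Gamma\le Ch^k .
\end{equation}
Since $-\Delta w=A_h\theta=-\Pi(\lambda e+\nabla\pi)$, we have
\begin{equation}\label{stokes}
\lambda w-\Delta w+\nabla\pi=\mathcal R
:=\lambda(w-e)+(1-\Pi)(\lambda e+\nabla\pi).
\end{equation}
For $z\in H^1(\Omega)$, with no boundary condition,
$\|z-\Pi z\|\le Ch^{1/2}\|z\|_1$; to see this, cut $z$ off in a strip of width
$h$. Hence $|(\mathcal R,z)|\le Ch^k\|z\|_1$ for all $z\in H^1(\Omega)^N$.

We next estimate $\nabla\cdot w$. Solve $\lambda\psi-\Delta\psi=\nabla\cdot w$
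with $\dn\psi=0$, and let $\psi_h$ be the interpolant of $\psi$ in $Y_h$, up to a
constant. Test \eqref{stokes} with $\nabla\psi$. By \eqref{green} and the second
equation in \eqref{proj},
\begin{align*}
\|\nabla\cdot w\|^2&=(\nabla\pi,\nabla\psi)-\ip{\dn w,\gG\psi}-(\mathcal R,\nabla\psi)\\
&=(\nabla\pi,\nabla(\psi-\psi_h))-\ip{\dn w,\gG(\psi-\psi_h)}\\
&\qquad+\ip{\dn(e-w),\gG\psi_h}-(\mathcal R,\nabla\psi).
\end{align*}
Each of the four terms is at most $Ch^k\|\psi\|_2$. For the first two we use
$\|\nabla(\psi-\psi_h)\|\le Ch\|\psi\|_2$, with \eqref{green} and \eqref{we} for
the second. For the third we use \eqref{we} and
$\|\gG\psi_h\|_\Gamma\le C\|\psi\|_2$. Since
$\|\psi\|_2\le C\|\nabla\cdot w\|$, we obtain $\|\nabla\cdot w\|\le Ch^k$. The
standard estimate for the \emph{continuous} Stokes system \eqref{stokes}
\cite[Ch.~I]{GR} is
\[
\|w\|_1+\|\pi\|\le C\big(\|\mathcal R\|_{H^{-1}}+\|\nabla\cdot w\|\big).
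\]
With \eqref{we}, this completes the proof. $\square$

\subsection{Proof of Theorem~\ref{T.err}}

Let $(\hat u(t),\hat p(t))$ be the projection of $(u(t),p(t))$. The projection is
linear and independent of time, so Lemma~\ref{L.proj} applies to time derivatives
too. In particular $\|A_h\hat u\|$, $\|\nabla\hat u\|_{L^6}$,
$\|\hat u\|_{L^\infty}$ and $\|\nabla\partial_t\hat p\|$ are uniformly bounded.
Set
\begin{gather*}
e^n=u^n-\hat u(t_n),\qquad \pi^n=p^n-\hat p(t_n),\\
\mathcal N^n=f^n-u^n\cdot\nabla u^n-(f-u\cdot\nabla u)(t_n).
\end{gather*}
By \eqref{green} the exact solution satisfies the pressure equation \eqref{JL1}
with $f(t_n)$ in place of $f^n$. Subtracting, and using \eqref{proj}, we find
$\nabla\pi^n=Q_h\mathcal N^n+\nabla\ps(e^n)$. It follows that $e^n$ satisfies
\eqref{lin} with $G^n=(I-Q_h)\mathcal N^n+\mathcal R^n$, where
\begin{multline*}
\mathcal R^n=(f-u\cdot\nabla u)(t_n)
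-\big(f-u\cdot\nabla u-\partial_tu-\lambda(\hat u-u)\big)(t_{n+1})\\
-\frac{\hat u(t_{n+1})-\hat u(t_n)}\tau+\nabla\big(\hat p(t_{n+1})-\hat p(t_n)\big).
\end{multline*}
Lemma~\ref{L.proj} and Taylor's formula give $\|\mathcal R^n\|\le C(\tau+h^k)$.
Next, at time $t_n$,
\[
u^n\cdot\nabla u^n-u\cdot\nabla u=e^n\cdot\nabla e^n+\hat u\cdot\nabla e^n
+e^n\cdot\nabla\hat u+\hat u\cdot\nabla(\hat u-u)+(\hat u-u)\cdot\nabla u .
\]
As long as $\|\nabla e^n\|\le1$, \eqref{nl} therefore gives
\[
\|\mathcal N^n\|^2\le\eps\|A_he^n\|^2+C_\eps\|\nabla e^n\|^2+C(\tau+h^k)^2 .
\]
Initially, by Lemma~\ref{L.proj},
$E(e^0)\le C(h^{2k}+\tau h^{2k-1})\le C(\tau+h^k)^2$. Now \eqref{energy} and the
discrete Gronwall inequality yield
\[
E(e^n)+\tau\sum_{j<n}\|A_he^j\|^2\le C(\tau+h^k)^2,
\]
provided $\|\nabla e^j\|\le1$ for $j<n$. For small $\delta_0$ this proviso holds
for all $t_n\le T$, by induction. Theorem~\ref{T.main} then bounds
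$\tau\sum\|\nabla\pi^n\|^2$ by $C(\tau+h^k)^2$. Adding the projection errors from
Lemma~\ref{L.proj} finishes the proof. $\square$

\section{Instability on a quasi-uniform mesh}\label{S.bad}

The preceding proofs apply without change to the periodic channel
$\Omega=(\R/2\mathbb Z)\times(0,2)$. We show that even in this flat geometry they
cannot hold for all meshes. In our example a thin cell at the wall is followed by
a tall cell that widens away from it.

\begin{theorem}\label{T.bad}
On the periodic channel there is a family of quadrilateral meshes with $h\to0$,
satisfying \eqref{mesh1}--\eqref{mesh2} for $k=1$ and a fixed $c_0$, and a
constant $c>0$, with the following property. Use isoparametric bilinear elements
on the same mesh for velocity and pressure. For every $\tau>0$, the scheme
\eqref{JL1}--\eqref{JL2} with $\nu=1$, $f=0$ and no convection term has a nonzero
solution
\[
u^n=\mu^nu^0,\qquad\mu\ge\min\{2,\,1+c\tau/h^2\}.
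\]
\end{theorem}

\pf 1. \emph{The mesh.} Let $\alpha=10^{-3}$, let $H,m\ge2$ be integers, and put
$h=1/(mH^2)$. In units of $h$, consider the strip $D=[0,1]\times[0,mH^2]$ with
horizontal mesh lines
\[
y=0,\ H^{-2},\ H,\ H^2,\ 2H^2,\ \dots,\ mH^2 .
\]
Each line has vertices at $x=0$ and $x=1$, and a third vertex, at $x=\alpha$ on
the first two lines and at $x=\frac12$ on the others. Join corresponding vertices
of consecutive lines, and fill the channel by reflection. For fixed $H$ there are
finitely many cell shapes, all convex, so \eqref{mesh1}--\eqref{mesh2} hold
uniformly in $m$.

2. \emph{Reduction to a scalar.} We consider pressures that are odd about the
lines $x\in\mathbb Z$ and even about the midline of the channel, and velocities
with the symmetry of their gradients. All integrals reduce to $D$. In this class
$\ps(u)$ is discretely harmonic, and its trace is a multiple of the hat function
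$\phi$ at $x=\alpha$. So it is a multiple of the finite element function $p$ that
minimizes $\|\nabla p\|^2$ subject to $p(\cdot,0)=\phi$ and $p=0$ at $x=0,1$.
For $\lambda\ge0$ define $u_\lambda$ and $\kappa(\lambda)$ by
\[
(\lambda+A_h)u_\lambda=-\Pi\nabla p,\qquad\ps(u_\lambda)=\kappa(\lambda)\,p .
\]
Let $g$ be the $L^2(0,1)$ projection of $\phi'$ onto the continuous piecewise
linear functions with nodes $0,\alpha,1$. For finite element functions $\varphi$
on $D$ vanishing at $y=0$, put
\[
\ell(\varphi)=\int_0^1\partial_y\varphi(x,0)\,\phi'\,dx
=H^2\int_0^1\varphi(x,H^{-2})\,g\,dx ,
\]
and let $v$ be the function of this kind with
$a(v,\varphi)+\lambda(v,\varphi)=\ell(\varphi)$ for all such $\varphi$. Taking
$q=p$ in \eqref{ps} gives
\begin{equation}\label{kappa}
\kappa(\lambda)\|\nabla p\|^2=-\ell\big((u_\lambda)_1\big)=(\partial_xp,v).
\end{equation}

3. \emph{A lower bound for $\kappa$.} The following estimates, as $H\to\infty$,
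are uniform in $m$ and in $0\le\lambda\le1/H$. Let $D_2$ be the second layer of
cells. Completing the square in the first layer shows that $v$ minimizes
\[
J(v)=H^2\|v(\cdot,H^{-2})-g\|_{(0,1)}^2+\|\partial_xv\|^2
+\|\partial_yv\|_{\{y>H^{-2}\}}^2+\lambda\|v\|^2 .
\]
Let $v_0$ equal $g$ on the line $y=H^{-2}$ and vanish on the other lines. Then
\[
J(v)\le J(v_0)=\|\partial_xv_0\|_{D_2}^2+O(1)=O(H).
\]
The first term of $J$ shows that $v(\cdot,H^{-2})-g=O(H^{-1/2})$. The third layer
is rectangular with height $H^2-H$, so the second term shows that
$\partial_xv(\cdot,H)=O(H^{-1/2})$. These data determine $\partial_x(v-v_0)$ on
$D_2$. Using $J(v)\le J(v_0)$ once more, we get
\begin{equation}\label{v}
\|\partial_x(v-v_0)\|_{D_2}=O(1),\qquad
\|\partial_xv\|_{D\setminus D_2}^2=O(H^{1/2}).
\end{equation}
Let $p_0$ equal $\phi$ on the first two lines and vanish on the others. The same
argument gives \eqref{v} for $p$ and $p_0$. Moreover, with
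$\alpha_t=\alpha+(\frac12-\alpha)t$,
\[
\|\nabla p\|^2\le HQ+O(1),\qquad
Q=\int_0^1(1-t)^2\Big(\frac1{\alpha_t}+\frac1{1-\alpha_t}\Big)dt
\le4\ln\frac1\alpha+2<30 .
\]
On each horizontal segment $\int\partial_xp\,v=-\int p\,\partial_xv$, and $p$,
$p_0$ obey Poincar\'e's inequality. Also $\int\partial_xp_0\,v_0\,dx$ is invariant
under reparametrization of the segment. It thus equals $(1-t)^2\int\phi'g$ at
relative height $t$ in $D_2$. Therefore
\[
(\partial_xp,v)=(\partial_xp_0,v_0)_{D_2}+O(H^{1/2})
=\frac H3\|g\|_{(0,1)}^2+O(H^{1/2}).
\]
Testing $g$ against the hat function at $x=0$ gives
$\|g\|_{(0,1)}^2\ge3/(4\alpha)=750$. By \eqref{kappa}, we can fix $H$ so that
$\kappa(\lambda)\ge2$ for all $m$ and all $\lambda\in[0,1/H]$.

4. \emph{The growing mode.} In the original units, $\kappa(\lambda)\ge2$ for
$0\le\lambda\le c/h^2$, with $c=1/H$. The sequence $\mu^nu_\lambda$ solves
\eqref{lin} with $G^n=0$ if
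\[
\lambda=\frac{\mu-1}{\mu\tau}\qquad\text{and}\qquad\mu=\kappa(\lambda).
\]
Since $\kappa$ is continuous on $[0,1/\tau]$ and $\kappa(0)>1$, there is a
solution $\mu>1$, and then $u_\lambda\ne0$. If $\lambda\le c/h^2$, then
$\mu\ge2$. Otherwise $\mu=1+\mu\tau\lambda\ge1+c\tau/h^2$. $\square$

\medskip\noindent{\bf Remark.} On these meshes the growth over a fixed time
interval is unbounded as $\tau,h\to0$, however the two are related. No
restriction on the time step can therefore replace a hypothesis on the
discretization at the wall. We do not know whether equal-order elements on
well-shaped simplicial meshes are stable without wall layers.

\end{document}
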